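\documentclass[11pt]{amsart}
\usepackage{amssymb}
\def\Q{{\mathbf Q}}\def\Z{{\mathbf Z}}\def\C{{\mathbf C}}\def\F{{\mathbf F}}
\def\ST{{\mathbf S}}\def\AL{{\mathbf A}}\def\HH{{\mathrm H}}
\def\Gal{\mathrm{Gal}}\def\End{\mathrm{End}}\def\Aut{\mathrm{Aut}}
\def\Hom{\mathrm{Hom}}\def\Lie{\mathrm{Lie}}\def\Hdg{\mathrm{Hdg}}
\def\GL{\mathrm{GL}}\def\SL{\mathrm{SL}}\def\PGL{\mathrm{PGL}}
\def\PSL{\mathrm{PSL}}\def\PSU{\mathrm{PSU}}\def\Sp{\mathrm{Sp}}
\def\U{\mathrm{U}}\def\SU{\mathrm{SU}}
\def\sL{\mathfrak{sl}}\def\su{\mathfrak{su}}
\def\fh{{\mathfrak h}}\def\fs{{\mathfrak s}}\def\fc{{\mathfrak c}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{step}{Step}

\title[Hodge groups]{Hodge groups of superelliptic jacobians with doubly transitive Galois group}
\author{Claude}
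\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Fix a prime $p$, a power $q=p^r>2$ and a primitive $q$-th root of unity $\zeta_q$. Let $K\subseteq\C$ be a field containing $\zeta_q$, and let $f(x)\in K[x]$ be separable of degree $n\ge4$. We allow $p$ to divide $n$. The Galois group $\Gal(f)$ over $K$ permutes the set $R$ of roots of $f$. Let $C_{f,q}$ be the smooth projective curve $y^q=f(x)$. The object of this paper is the new part
\[X=J^{(f,q)}=\ker\big(J(C_{f,q})\to J(C_{f,q/p})\big)^0\]
of its jacobian, which is the whole jacobian when $q=p$.

The automorphism $(x,y)\mapsto(x,\zeta_qy)$ makes $\Z[\zeta_q]$ act on $X$. Hence $V=\HH_1(X,\Q)$ is a vector space over $E=\Q(\zeta_q)$. Its dimension is
\[d=n-1\ \text{ if } q\nmid n,\qquad d=n-2\ \text{ if } q\mid n.\]
The polarization defines a Hermitian form $\phi_q$ on $V$, and the Hodge group $\Hdg(X)$ lies in the $\Q$-group $\U(V,\phi_q)$. Put
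\[g=\begin{cases} d/q&\text{if } q\mid d,\\ 2&\text{if $p=2$ and } d\equiv q-2 \bmod 2q,\\ 1&\text{otherwise.}\end{cases}\]

Xue and Zarhin \cite{XZ2} (for $n>q$) and Xue \cite{X} (for $n<q$) proved that $\Hdg(X)=\U(V,\phi_q)$ under three hypotheses: $p\nmid n$; congruences on $n$ that amount to $g=1$; and $\Gal(f)=\ST_n$, or $\Gal(f)=\AL_n$ with $n\ge5$. For $q=p\nmid n$, Garnek \cite{Gar} computed the $p$-adic Galois image and deduced the Hodge, Tate and Mumford--Tate conjectures. He needs a prime dividing the discriminant exactly once, and his hypotheses force $\Gal(f)=\ST_n$. For other doubly transitive groups, Zarhin \cite{Z2,Z3} determined $\End(X)$ under various restrictions on $n$ and $p$.

We determine the Hodge group for doubly transitive Galois groups, with no assumption on $g$. Two more definitions are needed. Let $M$ be the module of vectors with sum zero in $\F_p^R$ if $q\nmid n$, and the quotient of that module by the constant vectors if $q\mid n$. Call a simple permutation group \emph{of Steinberg type} if it is $\PSL_2(Q)$, $\PSU_3(Q)$, $\mathrm{Sz}(Q)$ or $\mathrm{Ree}(Q)$, in its usual action of degree $Q+1$, $Q^3+1$, $Q^2+1$ or $Q^3+1$, \emph{with $Q$ a power of $p$}. This can happen only if $n-1$ is a power of $p$.

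\begin{thm}\label{main}
Suppose that $\Gal(f)$ contains a doubly transitive subgroup $\Gamma$ of one of the following kinds.
\begin{itemize}
\item[(A)] $q\nmid n$ and $\Gamma$ is simple nonabelian. If $\Gamma$ is of Steinberg type, assume that $q^2>n-1$.
\item[(B)] $q\mid n$, $\Gamma$ is simple nonabelian and $\End_\Gamma(M)=\F_p$.
\item[(C)] $q\nmid n$, $\Gamma$ is of affine type, and $\Gamma''$ is doubly transitive whenever $\Gamma''\trianglelefteq\Gamma'\subseteq\Gamma$ with $[\Gamma:\Gamma']\mid g$ and $[\Gamma:\Gamma'']\mid d$.
\end{itemize}
Then $\End(X)=\Z[\zeta_q]$ and $\Hdg(X)\supseteq\SU(V,\phi_q)$. Moreover,
\[\Hdg(X)=\U(V,\phi_q)\]
unless $n\mid q$ and $q>2n$, in which case $\Hdg(X)$ has codimension $\varphi(q/n)/2$ in $\U(V,\phi_q)$.
\end{thm}

\begin{thm}\label{MT}
In Theorem~\ref{main}, suppose that $K$ is a number field, and that $q\ge n-1$ if $\Gamma$ is of Steinberg type. Then the Mumford--Tate conjecture holds for $X$ at every prime.
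\end{thm}

The invariant theory of the unitary group \cite[Theorem 0]{Rib2} gives the following.

\begin{cor}
Exclude the case where $n\mid q$ and $q>2n$. Then all powers of $X$ satisfy the Hodge conjecture under the hypotheses of Theorem~\ref{main}, and the Tate conjecture under those of Theorem~\ref{MT}.
\end{cor}

\begin{rem}
Case (A) applies, for every $q\nmid n$, to the groups $\AL_n$ ($n\ge5$), $\PSL_m(Q)$ and $\Sp_{2m}(2)$ ($m\ge3$), the Mathieu groups, $\mathrm{HS}$ and $\mathrm{Co}_3$. The condition on $M$ in (B) holds if $\Gamma$ is triply transitive: apply the proof of Lemma~\ref{schur} to a point stabilizer. Case (C) includes $\ST_4$. So Theorem~\ref{main} contains the main theorem of \cite{X}.

More generally, (C) holds for $\F_Q^m\rtimes\SL_m(Q)$ if $m\ge2$, $q\nmid Q^m$ and $q\nmid Q-1$. Indeed, a proper subgroup of index prime to $Q$ is not normal, and its linear part lies in a parabolic subgroup. If its index divides $Q^m-1$, it is therefore a multiple of $(Q^m-1)/(Q-1)$, which does not divide $g$.
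\end{rem}

\begin{rem}
Section~\ref{examples} shows that ``doubly transitive'' cannot be weakened to ``primitive'', that the subgroup condition in (C) cannot be omitted, and that the theorem fails for every exponent that is not a prime power.

We do not know whether the inequality $q^2>n-1$ in (A) is necessary. For $\Gamma=\PSL_2(p^e)$, the module $M\otimes\bar\F_p$ is the Steinberg module, a tensor product of $e$ modules of dimension $p$. If $q^2\le p^e$, our method cannot exclude a corresponding decomposition of the Hodge group.
\end{rem}

When $g=1$ and $p\nmid n$, Theorem~\ref{main} is essentially a combination of \cite{Z2} and \cite{X}. When $g>1$, the Hodge numbers permit tensor products and exterior powers, and the main task is to exclude them. We do so by reduction modulo $1-\zeta_q$, in the spirit of Zarhin's treatment of $q=2$ in \cite{Z1}.

Section 2 concerns the Galois action on the Tate module. Section 3 deals with the Hodge Lie algebra and ends with the proofs of both theorems. These rely on lemmas about finite groups and about integers, which are proved independently in Sections 4 and 5. Section 6 contains the examples.

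\section{Galois Actions}
In this section and the next we keep the hypotheses of Theorem~\ref{main}. After enlarging $K$ we have $\Gal(f)=\Gamma$. The Tate module $V_p=V\otimes\Q_p$ is a vector space over $E_p=\Q_p(\zeta_q)$. Put $O=\Z_p[\zeta_q]$ and $\pi=1-\zeta_q$. Let $L$ be an algebraic closure of $E_p$, let $W=V\otimes_EL$, and let $G$ be the image of $\Gal(\bar K/K)$ in $\GL(W)$.

The first lemma is well known when $p\nmid n$ or $q\mid n$; see \cite{PS,Z3}.

\begin{lem}\label{lattice}
There is a $G$-stable $O$-lattice $\Lambda\subset V_p$ such that $\Lambda/\pi\Lambda\cong M$ as Galois modules. Hence there is a surjection $G\to\Gamma$ whose kernel $G_1$ is a pro-$p$ group.
\end{lem}
\begin{proof}
Let $Y\subset\mathbf P^1_{\bar K}$ be the complement of the branch locus, which consists of $R$ and, if $q\nmid n$, the point $\infty$. The covering defines an $O$-local system $\mathcal F$ of rank one on $Y$ that is constant modulo $\pi$. All its local monodromies are nontrivial, so $\HH^1(Y,\mathcal F)\otimes\Q$ is dual to $V_p$.

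Since $\HH^2(Y,\mathcal F)=0$, we have $\HH^1(Y,\mathcal F)/\pi=\HH^1(Y,\F_p)$. By Kummer theory this is $\F_p^R$ if $q\nmid n$, and its sum-zero submodule if $q\mid n$. Taking loops around roots as free generators of $\pi_1(Y)$, we get
\[\HH^1(Y,\mathcal F)=O^{d+1}/\pi O\cdot(1,\dots,1).\]
Thus the torsion submodule reduces to the constant vectors, and we let $\Lambda$ be the dual of the torsion-free quotient. The last assertion holds because $\Gamma$ acts faithfully on $M$.
\end{proof}

\begin{lem}\label{schur}
Let $G'\subseteq G$ be a closed subgroup with image $\Gamma'\subseteq\Gamma$. Suppose that $\Gamma'=\Gamma$, or that $q\nmid n$ and $\Gamma'$ is doubly transitive. Then $\End_{\Gamma'}(M)=\F_p$ and $\End_{G'}(W)=L$.
\end{lem}
\begin{proof}
If $q\mid n$, the first assertion is a hypothesis. Let $q\nmid n$ and $\alpha\in R$. By Frobenius reciprocity, $\Hom_{\Gamma'}(M,\F_p^R)$ is the space of linear forms on $M$ fixed by the stabilizer of $\alpha$. This space is a line, since the stabilizer is transitive on the basis $\{e_\beta-e_\alpha\}_{\beta\ne\alpha}$ of $M$. The second assertion follows because $\End_{O[G']}(\Lambda)/\pi$ embeds in $\End_{\Gamma'}(M)$.
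\end{proof}

For $a\in(\Z/q\Z)^*$, represented by $0<a<q$, let $\sigma_a:E\to\C$ send $\zeta_q$ to $\zeta_q^{-a}$. The form $x^{i-1}dx/y^a$ is holomorphic exactly when $0<i<na/q$. So the multiplicity of $\sigma_a$ in $\Lie(X)$ is
\begin{equation}\label{na}
n_a=\left[\frac{(d+1)a}{q}\right],\qquad\text{and}\qquad n_a+n_{-a}=d.
\end{equation}
By Lemma~\ref{gcd}, we have $\gcd(n_a,d)=g$ for some $a$.

Let $D$ be the centralizer of $E$ in $\End^0(X)=\End(X)\otimes\Q$. It is a semisimple algebra on which $G$ acts through a finite group. The next argument is adapted from \cite[Section 3]{Z2}.

\begin{lem}\label{center}
The center of $D$ is $E$.
\end{lem}
\begin{proof}
Write the center as a product of fields $F_1\times\dots\times F_s$. By Lemma~\ref{schur}, its $G$-invariants are $E$. So $G$ permutes the factors transitively. Their idempotents split each eigenspace of $E$ in $\Lie(X)$ into $s$ Galois conjugate pieces. Hence $s$ divides every $n_a$, and $s\mid g$.

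Let $G'$ be the stabilizer of $F_1$, and $G''$ the kernel of its action on $F_1$. Since $F_1^{G'}=E$, the index $[G:G'']=s[F_1:E]$ divides $d$. The images $\Gamma''\trianglelefteq\Gamma'$ of these groups thus satisfy the divisibility conditions in (C). If $\Gamma$ is simple, then $\Gamma'=\Gamma$, either because $g\le2$ or by Lemma~\ref{groups}(i), and then $\Gamma''=\Gamma$ because $|\Gamma|>d$. In all cases Lemma~\ref{schur} applies to $G''$, so $F_1$ consists of scalars. Therefore $s=1$ and $F_1=E$.
\end{proof}

\begin{lem}\label{reduce}
Let $\Gamma$ be simple, with universal central extension $\hat\Gamma$. Let $G'\subseteq G$ be a closed subgroup that maps onto $\Gamma$, and let $A$ be an $L$-vector space of dimension at least $2$.
\begin{itemize}
\item[(i)] If $\End(W)$ contains a Lie algebra $\sL(A)$ on which $G'$ acts by inner automorphisms, then $\Gamma$ has a nontrivial projective representation of degree $\dim A$ over $\bar\F_p$.
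\item[(ii)] If $W=A\otimes B$ and $G'$ normalizes $\End(A)$, then $M\otimes\bar\F_p$ has the same composition factors as a tensor product of two $\hat\Gamma$-modules of dimensions $\dim A$ and $\dim B$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\tilde G$ be the pull-back to $G'$ of $\SL(A)\to\PGL(A)$. This compact group acts on $A$, and in case (ii) on $B$, and it preserves lattices over a finite extension of $E_p$. Let $\bar A$ and $\bar B$ be the semisimplified reductions. The preimage of $G'\cap G_1$ in $\tilde G$ is the product of a group of scalars and a normal pro-$p$ subgroup. The latter acts trivially on $\bar A$ and $\bar B$. So these are projective representations of $\Gamma$, and they lift to $\hat\Gamma$. As $\hat\Gamma$ is perfect, (ii) follows from the Brauer--Nesbitt theorem.

Suppose that $\Gamma$ acts on $\bar A$ by scalars. Intersect $\sL(A)$ with the endomorphisms of $\Lambda$, after extending scalars, and reduce. The result is a submodule of $\End(M)\otimes\bar\F_p$ of dimension at least $3$ whose composition factors are trivial. The perfect group $\Gamma$ acts trivially on it, contrary to Lemma~\ref{schur}. This proves (i).
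\end{proof}

\begin{rem}\label{affine}
Suppose that we are in case (C) and $p\mid d$. The translation subgroup $T\subset\Gamma$ is an elementary abelian $\ell$-group with $\ell\ne p$. Identify $T$ with a Sylow $\ell$-subgroup of its preimage in $G$, and let $G^*$ be its normalizer in $G$. By the Frattini argument $G^*$ maps onto $\Gamma$. So $G^*$ is transitive on the nontrivial elements of $T$, and on its nontrivial characters. By Lemma~\ref{lattice}, $W$ is the sum of these $d$ characters, each taken once. Note also that a homomorphism $T\to\PGL(A)$ with $\ell\nmid\dim A$ has a unique lift to $\SL(A)$.
\end{rem}

\section{The Hodge Lie Algebra}
Let $\fh$ be the Lie algebra of $\Hdg(X)$, and put $V_a=V\otimes_{E,\sigma_a}\C$. We use four standard properties; see \cite{Del} and \cite[Section 3]{XZ1}.
\begin{itemize}
\item[(H1)] $\fh$ acts semisimply on $V$ with centralizer $\End^0(X)$. It is the sum of its center $\fc$ and a semisimple algebra $\fs\subseteq\su(V,\phi_q)$.
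\item[(H2)] $\fh_\C$ contains a semisimple operator $\theta$ with two eigenvalues, whose multiplicities on $V_a$ are $n_a$ and $d-n_a$. The eigenvalues are $-1/2$ and $1/2$.
\item[(H3)] $G$ normalizes $\fh\otimes\Q_p$. This holds because Hodge classes on abelian varieties are absolute Hodge classes, so the Galois group permutes them.
\item[(H4)] No proper $\Q$-Lie subalgebra of $\fh$ has $\theta$ in its complexification.
\end{itemize}

By Lemma~\ref{center} we have $\fc\subset E$. Hence the centralizer of $\fs$ in $\End(W)$ is $D\otimes_EL$, a matrix algebra. Let $\fs_1,\dots,\fs_t$ be the simple ideals of the $L$-span $L\fs\subset\End(W)$. Then
\[W=W_0\otimes W_1\otimes\dots\otimes W_t,\qquad \End(W_0)=D\otimes_EL,\]
where $W_i$ is a nontrivial simple $\fs_i$-module for $i\ge1$. Put $d_i=\dim W_i$. By (H3), $G$ permutes the subalgebras $\End(W_i)$.

\begin{lem}\label{shape}\leavevmode
\begin{itemize}
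\item[(i)] There is an $i\ge1$ such that $d/d_i$ divides $g$.
\item[(ii)] If $q\mid d$, then $q\mid d_i$ for all $i\ge1$.
\item[(iii)] Suppose that $W=W_1$ and $L\fs\ne\sL(W)$. Then $q\in\{3,4\}$, $q\mid d$, $L\fs=\sL(A)$ and $W=\wedge^jA$, with $j\ge2$ and $\dim A=qj$.
\end{itemize}
\end{lem}
\begin{proof}
The decomposition of $W$ is defined over the algebraic closure $\bar\Q$ of $E$ in $L$. An embedding $\tau:\bar\Q\to\C$ extending $\sigma_a$ carries it to a decomposition of $V_a$. There $\theta$ is a scalar plus a sum of semisimple traceless operators $\theta_i^\tau$, one on each factor with $i\ge1$. Two nonzero terms would produce at least three eigenvalues. So at most one term is nonzero, and
\begin{equation}\label{div}
\theta_i^\tau\ne0\quad\Longrightarrow\quad d/d_i\ \text{ divides }\ \gcd(n_a,d).
\end{equation}
Taking $a$ as in Lemma~\ref{gcd} gives (i).

For each $i\ge1$ there is a $\tau$ with $\theta_i^\tau\ne0$. Otherwise $\theta$ would lie in the common kernel of the conjugates of the projection to $\fs_i$. This is a proper ideal defined over $\Q$, contrary to (H4). If $q\mid d$, then $n_a=ad/q$ for all $a$, and \eqref{div} gives (ii).

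For (iii) we use the following consequence of the classification of minuscule weights \cite[\S3 and Appendix]{Ser}. Suppose that an irreducible simple subalgebra of $\sL(W)$, other than $\sL(W)$, contains a semisimple element with exactly two eigenvalues, of unequal multiplicities. Then it is $\sL(A)$ acting on $\wedge^jA$, with $2\le j<b/2$ and $b=\dim A$. Moreover, every semisimple element with exactly two eigenvalues then has multiplicities $jd/b$ and $d-jd/b$.

By Lemma~\ref{gcd} this applies to $L\fs$. If $q\mid d$, every $a/q$ equals $j/b$ or $1-j/b$. Hence $\varphi(q)=2$ and $b=qj$. If $q\nmid d$, then $d/g$ divides $b$, so $\binom bj=d\le gb\le2b$. This forces $b=5$, $d=10$ and $g=2$, whence $q=4$. But then $n_1=2$, whereas the multiplicities are $4$ and $6$.
\end{proof}

\begin{lem}\label{onefactor}
We have $d_0=1$ and $t=1$.
\end{lem}
\begin{proof}
Suppose that $k\ge2$ of the spaces $W_i$ have dimension greater than $1$, and call them the factors. Then $k\le\log_2d$. By Lemma~\ref{shape}(i) we have $g>1$, so $p\mid d$ and $d\ge6$.

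Consider first case (C), with the notation of Remark~\ref{affine}. The group $T$ acts on the set of factors either trivially or faithfully. An $\ell$-subgroup of $\ST_k$ has order less than $2^k<n$, so the action is trivial. Thus $T$ lifts uniquely to each $\SL(W_i)$. The set of characters of $T$ occurring in some factor is $G^*$-stable and contains a nontrivial character. It therefore has at least $d$ elements. But the sum of the dimensions of the factors is less than their product $d$, since $d\ge6$. This is a contradiction.

Now let $\Gamma$ be simple. Write $W=A\otimes B$, where $A$ is a factor of least dimension. The normalizer of $\End(A)$ has index at most $k$ in $G$. If $q\nmid d$, then $g=2$ and $k=2$. If $q\mid d$, then $k\le\max(4,d/3)$ and Lemma~\ref{groups}(i) applies. In both cases the normalizer maps onto $\Gamma$, and we may use Lemma~\ref{reduce}.

If $q\nmid d$, then $p=2$ and $\dim A=2$, so $\Gamma\subset\PGL_2(\bar\F_2)$. By Dickson's theorem $\Gamma\cong\SL_2(2^e)$. Hence $n=2^e+1$ or $n=6$, and $d=2^e$ or $d=5$. This contradicts $d\equiv2\bmod4$.

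So $q\mid d$, and $d=n-1$. Since $\dim A\le\sqrt d$, Lemmas~\ref{groups}(ii) and~\ref{psl} show that $\Gamma$ is of Steinberg type. Then $d$ is a power of $p$ and $d<q^2$. Lemma~\ref{shape}(ii) gives $t=1$ and $1<d_0\le d/q$. In particular $d_0^2\le d/p$.

We finish with the minimal extension argument of Feit and Tits \cite{FT}. Among the open subgroups $G'$ mapping onto $\Gamma$, choose one whose finite image $\Delta\subset\PGL(W_0)$ is smallest. By Lemma~\ref{schur}, $\Delta$ is irreducible and the kernel of $G'\to\Delta$ does not map onto $\Gamma$. So the image $P$ of $G'\cap G_1$ is a $p$-group with $\Delta/P=\Gamma$. No proper subgroup of $\Delta$ maps onto $\Gamma$. Hence $\Delta$ is perfect, and by Lemma~\ref{groups}(i) it has no proper subgroup of index at most $d_0$. It follows that every abelian normal subgroup of its preimage in $\SL(W_0)$ is scalar.

Suppose that $P\ne1$, and let $P_0\subseteq P$ be a minimal normal subgroup of $\Delta$. It is central in $P$. Commutators of lifts define a pairing $P_0\times P_0\to L^*$, which is nondegenerate by the previous paragraph. Thus $|P_0|\le d_0^2\le d/p$. By Lemma~\ref{groups}(i), $\Gamma$ has no nontrivial orbit on $P_0$, so $P_0$ is central in $\Delta$. Commutators now give a nontrivial homomorphism $\Delta\to\Hom(P_0,L^*)$, which is impossible. Therefore $\Delta=\Gamma$, and this contradicts Lemma~\ref{groups}(iii).
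\end{proof}

\begin{lem}\label{full}
We have $L\fs=\sL(W)$.
\end{lem}
\begin{proof}
Otherwise $W=\wedge^jA$ as in Lemma~\ref{shape}(iii), and $d=n-1=\binom{qj}{j}$. As $W$ is not self-dual, $G$ acts on $\sL(A)$ by inner automorphisms. If $j\ge3$, then $(qj)^2\le d$. If $j=2$, then $(q,n)$ is $(3,16)$ or $(4,29)$.

Let $\Gamma$ be simple. It is not of Steinberg type, since $d$ would be a prime power with $15\le d<q^2$. By Lemma~\ref{binom}, it is not $\PSL_m(Q)$ acting on a projective space with $m\ge3$ and $p\mid Q$. So $qj>\sqrt d$ by Lemmas~\ref{reduce}(i) and~\ref{groups}(ii), and $n$ is $16$ or $29$. The list in Section 4 shows that $\Gamma=\AL_n$. This group has no nontrivial projective representation of degree less than $n-2$, a contradiction.

Now consider case (C). The group $T$ acts nontrivially on $\sL(A)$, so all $d$ nontrivial characters occur there. Hence $j=2$. If $n=29$, then $T$ lifts uniquely to $\SL(A)$, and $28$ characters occur in a space of dimension $8$. So $n=16$, $q=3$, $g=5$ and $\dim A=6$.

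The commutator pairing of $T\subset\PGL(A)$ is $G^*$-invariant, hence trivial or nondegenerate. It is trivial because $4\nmid6$. So $A$ is a sum of six eigenlines of $T$, whose characters are distinct because those in $W$ are. The fifteen pairs of lines correspond to the nontrivial characters of $T$. Thus a point stabilizer $\Gamma_0\cong\Gamma/T$ acts faithfully on the six lines, and transitively on pairs. It is therefore $\PSL_2(5)$, $\PGL_2(5)$, $\AL_6$ or $\ST_6$. In the first two cases $\Gamma$ has a subgroup of index $5$ and order prime to $5$, which (C) forbids.

In the other two cases, let $H\subset G^*$ be the preimage of the subgroup $\AL_5\subset\Gamma_0$ fixing the first line. Lift its action to $A$ so that it is trivial on that line. The stabilizer in $H$ of the second line is an extension of $\AL_4$ by a pro-$3$ group, so its abelianization is pro-$3$. An involution $\iota$ in this stabilizer therefore acts trivially on the first two lines, and it swaps the other four in pairs. Its eigenspaces on $A$ have dimensions $4$ and $2$, so those on $W$ have dimensions $7$ and $8$. But $\iota$ fixes $4$ or $8$ points of $R=\F_2^4$, so $-1$ has multiplicity $6$ or $4$ on $M$. This contradicts Lemma~\ref{lattice}.
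\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{full}, $\fs_\C$ maps onto every $\sL(V_a)$. We pass to pairs by the method of \cite{X}. Let $a\ne\pm b$. By Lemma~\ref{pairs} there is an $x$ with $n_{xb}\notin\{n_{xa},d-n_{xa}\}$. The component of $\theta$ in $\fs_\C$ shows that the $\fs_\C$-module $V_{xb}$ is isomorphic neither to $V_{xa}$ nor to its dual. By Goursat's lemma, $\fs_\C$ maps onto $\sL(V_{xa})\oplus\sL(V_{xb})$. Applying an automorphism of $\C$, we see that it maps onto $\sL(V_a)\oplus\sL(V_b)$.

A subalgebra of a sum of simple Lie algebras that maps onto every pair of summands is the whole sum \cite[pp.~790--791]{Rib1}. Hence $\dim\fs\ge\varphi(q)(d^2-1)/2$, and $\fs=\su(V,\phi_q)$. As $d\ge3$, the $V_a$ are pairwise nonisomorphic simple $\fs_\C$-modules. So $\End^0(X)=E$ and $\End(X)=\Z[\zeta_q]$.

The center is found as in \cite{XZ1}. The $E$-trace maps $\fh$ onto $\fc$. By (H4), $\fc$ is the smallest $\Q$-subspace of $E$ whose complexification contains the trace $(d/2-n_a)_a$ of $\theta$. Thus $\fc_\C$ is spanned by the translates of this odd function on $(\Z/q\Z)^*$. Its dimension is the number of odd characters at which the Fourier coefficient is nonzero. The center of $\U(V,\phi_q)$ has dimension $\varphi(q)/2$, so Lemma~\ref{fourier} completes the proof.
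\end{proof}

\begin{proof}[Proof of Theorem~\ref{MT}]
Replace $\fh$ by the Lie algebra of the Zariski closure of $G$ in $\GL_{\Q_p}(V_p)$, and replace $\Q$, $\bar\Q$, $\C$ by $\Q_p$, $L$, $\C_p$. Note that $\Gal(E_p/\Q_p)=(\Z/q\Z)^*$. Property (H1) holds by \cite{Fal}. Property (H2), with eigenvalues $1$ and $0$, follows from the Hodge--Tate decomposition at a place over $p$ and Sen's theorem \cite{Sen}. Property (H3) is clear.

In the proof that $\fs=\su(V,\phi_q)$, property (H4) entered only through Lemma~\ref{shape}(ii). That was needed only for $\Gamma$ of Steinberg type with $q<d$, a case now excluded. So the $p$-adic monodromy group and the Mumford--Tate group have the same derived Lie algebra over $\Q_p$. Their connected centers agree for every abelian variety \cite[Theorem 1.3.1]{Vas}. This proves the conjecture at $p$, and its truth does not depend on the prime \cite[Theorem 4.3]{LP}.
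\end{proof}

\section{Group-Theoretic Results}
By the classification of finite simple groups, the simple nonabelian doubly transitive groups are the following \cite{Cam}:
\begin{itemize}
\item $\AL_n$, and $\PSL_m(Q)$ of degree $(Q^m-1)/(Q-1)$;
\item $\PSU_3(Q)$, $\mathrm{Sz}(Q)$ and $\mathrm{Ree}(Q)$ in their usual actions;
\item $\Sp_{2m}(2)$ of degree $2^{m-1}(2^m\pm1)$, with $m\ge3$;
\item the five Mathieu groups in their usual actions;
\item $\PSL_2(11)$, $\mathrm M_{11}$, $\AL_7$, $\mathrm{HS}$, $\mathrm{Co}_3$, of degrees $11$, $12$, $15$, $176$, $276$.
\end{itemize}

\begin{lem}\label{groups}
Let $\Gamma$ be a group of degree $n$ in this list, and suppose that $p$ divides $d=n-1$.
\begin{itemize}
\item[(i)] Every proper subgroup of $\Gamma$ has index greater than $d/3$, and at least $d/2$ if $p=2$.
\item[(ii)] If $\Gamma$ has a nontrivial projective representation over $\bar\F_p$ of degree at most $\sqrt d$, then it is of Steinberg type, or it is $\PSL_m(Q)$ of degree $(Q^m-1)/(Q-1)$ with $m\ge3$ and $p\mid Q$.
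\item[(iii)] If $\Gamma$ is of Steinberg type, it has no irreducible projective representation in characteristic $0$ of degree $p^k$ with $1<p^k<\sqrt d$.
\end{itemize}
\end{lem}
\begin{proof}
(i) The least index of a proper subgroup is known; see \cite[Theorem 5.2.2]{KL} and \cite[Chapters 4, 5]{Wil}. It is $2^{m-1}(2^m-1)$ for $\Sp_{2m}(2)$. Otherwise it is $n$, except for the following pairs ($n$, index):
\[(6,5),\ (8,7),\ (10,6),\ (12,11),\ (15,7),\ (15,8),\ (126,50),\ (176,100).\]
Only for $n=126$ is the index less than $d/2$, and there $p=5$.

(ii) A group of rank one in its usual action is of Steinberg type, because $p\mid d$. For the other groups we use the following lower bounds for the degree \cite{LS}, \cite[5.3.7--5.3.9]{KL}, \cite{HM}. Each exceeds $\sqrt d$.
\begin{center}
\begin{tabular}{ll}
$\AL_n$, $n\ge9$ & $n-2$\\
$\AL_6$ ($p=5$), $\AL_7$ and $\AL_8$ in the natural action & $3$\\
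$\PSL_3(2)$ ($p=3$); $\PSL_3(4)$ ($p=5$) & $3$; $6$\\
other $\PSL_m(Q)$ with $m\ge3$, $p\nmid Q$ & $Q^{m-1}-1$\\
$\Sp_6(2)$; $\Sp_{2m}(2)$ with $m\ge4$ ($p$ odd) & $7$; $2^{m-2}(2^{m-1}-1)$\\
Mathieu groups, and $\PSL_2(11)$ ($p=2,5$) & $5$\\
$\AL_7$ of degree $15$ ($p=2,7$); $\mathrm{HS}$; $\mathrm{Co}_3$ & $4$; $20$; $22$
\end{tabular}
\end{center}

(iii) We may assume $d>p^2$. The bounds of \cite{LS} are then at least $(Q-1)/2$ for $\PSL_2(Q)$, where $Q\ge8$ and $Q\ne9$, at least $Q$ for $\mathrm{Sz}(Q)$, and $Q(Q-1)$ for $\PSU_3(Q)$ and $\mathrm{Ree}(Q)$. Each is at least $\sqrt d$.
\end{proof}

For $\PSL_m(Q)$ in characteristic $p$ there are small representations, and degree bounds do not suffice. Its projective representations over $\bar\F_p$ lift to $\SL_m(Q)$, since the exceptional part of the Schur multiplier is a $p$-group \cite[Theorem 5.1.4]{KL}. So the next lemma is what Lemma~\ref{onefactor} requires.

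\begin{lem}\label{psl}
Let $m\ge3$ and $Q=p^e$. Let $\bar M$ be the space of $\bar\F_p$-valued functions with sum zero on $\mathbf P^{m-1}(\F_Q)$. If $\bar A$ and $\bar B$ are $\SL_m(Q)$-modules such that $\bar A\otimes\bar B$ and $\bar M$ have the same composition factors, with multiplicities, then $\bar A$ or $\bar B$ has dimension $1$.
\end{lem}
\begin{proof}
We proceed in five steps, using standard facts about the algebraic group $\SL_m$ from \cite[Part II]{Jan}. Let $\omega_j$ be the fundamental weights, $\alpha_j$ the simple roots, and $L(\lambda)$ the simple module of highest weight $\lambda=\sum\lambda_j\omega_j$. Put $\|\lambda\|=\sum\lambda_j$. This norm is monotone for the dominance order. Congruences between weights are taken coefficientwise modulo $p$.

By Steinberg's theorems, the simple $\SL_m(Q)$-modules are the $L(\lambda)$ with $\lambda$ $Q$-restricted, that is, with all $\lambda_j<Q$. Write $\lambda=\sum p^i\lambda^{(i)}$ with $p$-restricted \emph{digits} $\lambda^{(i)}$. Then $L(\lambda)=\bigotimes L(\lambda^{(i)})^{[i]}$. On the finite group the Frobenius twist $[i]$ depends only on $i$ modulo $e$. Call a tensor product of twists of nontrivial $p$-restricted simple modules \emph{full} if every twist modulo $e$ occurs in it.

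\begin{step}\label{s1}
\emph{The composition factors of $\bar M$.}

Let $S^c$ be the part of degree $c$ in $\bar\F_p[x_1,\dots,x_m]/(x_1^p,\dots,x_m^p)$. For $c=u(p-1)+v$ with $0\le v<p-1$, it is simple of highest weight $(p-1-v)\omega_u+v\omega_{u+1}$, where $\omega_j=0$ unless $0<j<m$. By Bardoe and Sin \cite{BS}, the factors of $\bar M$ are the modules $\bigotimes_{i<e}(S^{c_i})^{[i]}$, one for each tuple with
\[0\le c_i\le m(p-1),\qquad Q-1\ \Big|\ \sum c_ip^i,\qquad 0<\sum c_ip^i<m(Q-1).\]
Hence every factor $L(\nu)$ has $\|\nu\|\le Q-1$. The nontrivial $S^c$ are pairwise nonisomorphic, so a full factor determines its tuple and occurs only once. The modules $L((Q-1)\omega_1)$ and $L((Q-1)\omega_2)$ both occur.
\end{step}

\begin{step}\label{s2}
\emph{Every full product has a full composition factor over $\SL_m(Q)$.}

If no twist occurs twice, the product is simple. Otherwise let $L(\eta)$ and $L(\eta')$ carry the same twist. Their tensor product has two weights that differ by a root, and no root is congruent to $0$ when $m\ge3$. So it has a composition factor $L(\kappa)$ with $\kappa\not\equiv0$. Replace it by the Steinberg decomposition of $L(\kappa)$. This gives a subquotient that is again a full product. The sum of the norms of the tensor factors does not increase. It drops unless $\kappa$ is $p$-restricted, and in that case the number of tensor factors drops. So the process terminates.
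\end{step}

From now on $L(\lambda)$ and $L(\mu)$ denote composition factors of $\bar A$ and $\bar B$ respectively.

\begin{step}\label{s3}
\emph{If $L(\lambda)\otimes L(\mu)$ is full, then each $\nu=\lambda^{(i)}+\mu^{(i)}$ is $p$-restricted.}

Put $Y=L(\lambda^{(i)})\otimes L(\mu^{(i)})$. By Steps~\ref{s1} and~\ref{s2}, no $L(\kappa)$ with $\kappa\not\equiv0$ occurs twice in $Y$. If $\nu-\kappa$ is a sum of simple roots of a standard Levi subgroup, the multiplicity of $L(\kappa)$ can be computed in that subgroup.

Suppose that $\nu_j\ge p$. For $\SL_2$, with $x,y<p\le x+y$, the module $L(x)\otimes L(y)$ has $L(2p-2-x-y)$ as a factor twice. So $L(\nu-(\nu_j-p+1)\alpha_j)$ occurs twice in $Y$. If $m=p=3$ this is already impossible, since a Singer cycle of $\SL_3(Q)$ has distinct eigenvalues on $\bar M$. Assume $(m,p)\ne(3,3)$. The repeated weight must be congruent to $0$. Hence $\nu_j=2p-2$ and $\nu\equiv-\alpha_j$.

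Let $k$ be a node adjacent to $j$, so that $\nu_k\equiv1$. If $\nu_k\ge p$, the same argument would give $\alpha_k\equiv\alpha_j$, which forces $m=p=3$. So $\nu_k=1$. The coefficients of the two digits at the nodes $(k,j)$ are therefore $(1,p-1)$ and $(0,p-1)$, in some order.

In a nontrivial $p$-restricted simple $\SL_3$-module $L(x,y)$, the highest weight minus the sum of the simple roots has multiplicity $2$ if $xy\ne0$ and $x+y\ne p-1$. Otherwise it has multiplicity $1$. Thus $\kappa=\nu-\alpha_j-\alpha_k$ has multiplicity $2+1+1=4$ as a weight of $Y$. The only factors of $Y$ with highest weight above $\kappa$ are $L(\nu)$ and $L(\nu-\alpha_j)$. The first contributes $1$ to this multiplicity. The second occurs once and contributes $1$ if $p$ is odd, and it contributes nothing if $p=2$. So $L(\kappa)$ occurs at least twice. But $\kappa\equiv-2\alpha_j-\alpha_k\not\equiv0$, because $(m,p)\ne(3,3)$. This is a contradiction.
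\end{step}

\begin{step}\label{s4}
\emph{If $L((Q-1)\omega_k)$ is a factor of the $\SL_m(Q)$-module $L(\lambda)\otimes L(\mu)$, then $\lambda+\mu=(Q-1)\omega_k$.}

If the product is full, then $\nu=\lambda+\mu$ is $Q$-restricted by Step~\ref{s3}. If it is not, apply a Frobenius twist so that $\lambda^{(e-1)}=\mu^{(e-1)}=0$. This changes neither $\bar M$ nor $L((Q-1)\omega_k)$, and afterwards all $\nu_j\le Q-2$.

In both cases $L(\nu)$ is a factor of $\bar M$, so $\|\nu\|\le Q-1$. All $\SL_m$-factors of the product are then $Q$-restricted, and they remain simple over $\SL_m(Q)$. Hence $(Q-1)\omega_k\le\nu$. Write $\nu$ as a nonincreasing $m$-tuple with sum $k(Q-1)$. Its first entry is at least $Q-1$, its last is at most $0$, and they differ by at most $Q-1$. So all entries lie between $0$ and $Q-1$, and dominance gives $\nu=(Q-1)\omega_k$. In particular the second case does not occur.
\end{step}

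\begin{step}
\emph{Conclusion.}

By Steps~\ref{s1} and~\ref{s4}, $\bar A$ has factors $L(x\omega_1)$ and $L(x'\omega_2)$ such that $\bar B$ has the factors $L((Q-1-x)\omega_1)$ and $L((Q-1-x')\omega_2)$. The mixed products show that
\[x\omega_1+(Q-1-x')\omega_2\quad\text{and}\quad(Q-1-x)\omega_1+x'\omega_2\]
are highest weights of factors of $\bar M$. The bound on norms gives $x=x'$. The first factor is then full, with $\sum c_ip^i=2(Q-1)-x$. So $x$ is $0$ or $Q-1$.

After exchanging $\bar A$ and $\bar B$ if necessary, $L((Q-1)\omega_1)$ is a factor of $\bar B$. Its product with any factor $L(\lambda)$ of $\bar A$ is full. By Steps~\ref{s1} and~\ref{s3} we get $\|\lambda\|+Q-1\le Q-1$, so $\lambda=0$. Since $L((Q-1)\omega_1)$ occurs once in $\bar M$, it follows that $\dim\bar A=1$.\qedhere
\end{step}
\end{proof}

\section{Arithmetic Results}
Recall that $d\ge3$, that $q\nmid d+1$, and that $n_a$ is given by \eqref{na}.

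\begin{lem}\label{gcd}
There is an $a$ such that $\gcd(n_a,d)=g$ and $n_a\notin\{0,d/2,d\}$.
\end{lem}
\begin{proof}
If $q\mid d$, take $a=1$. If $p\nmid d$, choose $a$ with $ad\equiv1\bmod q$. Then $a\ne q-1$, so $n_a=(ad-1)/q$, which is prime to $d$. If $p\mid d$, $q\nmid d$ and $g=1$, then \cite[Proposition 2.2]{XZ2}, applied to $d+1$, says that some $n_a$ is prime to $d$. In the remaining case $p=2$ and $d=uq-2$ with $u$ odd. For $a=q/2-1$ we get $n_a=ua-1$ and $d=2n_a+2u$, so $\gcd(n_a,d)=2$. The last assertion holds because $d>2g$.
\end{proof}

The next statement can also be deduced from the key lemma of \cite[Section 4]{X}. We give a direct proof.

\begin{lem}\label{pairs}
If $c\in(\Z/q\Z)^*$ satisfies $n_{ca}\in\{n_a,d-n_a\}$ for all $a$, then $c=\pm1$.
\end{lem}
\begin{proof}
If $d+1>q$, the $n_a$ are distinct and the claim is clear. Otherwise put $\rho=q/(d+1)$, so $1<\rho\le q/4$. Multiplication by $c$ preserves the set $I$ of units $a$ with $n_a\in\{0,d\}$. This set consists of the units $\pm a$ with $0<a<\rho$, and it contains $1$. If $c\ne\pm1$, we may therefore assume $1<c<\rho$.

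Let $b'$ be the largest integer prime to $p$ with $b'c<\rho$, and let $b$ be the next integer prime to $p$. If $p$ is odd, then $b\le2b'$. If $p=2$, then $b\le3b'$ and $c\ge3$. So $b\le b'c<\rho$, and $b\in I$. But $\rho\le bc<3\rho\le q-\rho$, so $bc\notin I$, a contradiction.
\end{proof}

\begin{lem}\label{fourier}
Let $\chi$ be an odd character of $(\Z/q\Z)^*$. Then $\sum_a\chi(a)(n_a-d/2)$ vanishes if and only if $n\mid q$ and $\chi$ is defined modulo $q/n$.
\end{lem}
\begin{proof}
Put $\beta(x)=x-[x]-1/2$, and write $d+1=p^su$ with $p\nmid u$. Then
\[n_a-d/2=p^su\,\beta(a/q)-\beta(p^sua/q).\]
The sum $B=\sum_a\chi(a)\beta(a/q)$ is the first Bernoulli number of the primitive character attached to $\chi$. It is nonzero because $\chi$ is odd. The sum $\sum_a\chi(a)\beta(p^sua/q)$ equals $p^s\bar\chi(u)B$ if $\chi$ is defined modulo $q/p^s$, and $0$ otherwise. So the total vanishes exactly when $u=1$ and $\chi$ is defined modulo $q/p^s$. Finally, $u=1$ forces $d+1=n$.
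\end{proof}

\begin{lem}\label{binom}
Let $q\in\{3,4\}$, $j\ge2$ and $m\ge3$, and let $Q\ge q$ be a power of $p$. Then $\binom{qj}{j}\ne Q+Q^2+\dots+Q^{m-1}$.
\end{lem}
\begin{proof}
Suppose that equality holds, and write $Q^{m-1}=p^N$. Then $\binom{qj}{j}<\frac32p^N$.

Assume first that $N>6$ if $p=3$, and $N>18$ if $p=2$. By \cite[Theorem A]{Feit}, $p^N-1$ has a primitive prime divisor $\ell$ whose full power in $p^N-1$ is at least $2N+1$. Since $\ell\nmid Q-1$, this power divides $\binom{qj}{j}$. A prime power dividing $\binom{qj}{j}$ is at most $qj$, so $2N+1\le qj$. For $q=4$ we get $4^j\le\binom{4j}{j}<\frac32\,2^{2j-1}$, which is false. For $q=3$ we get $\binom{3j}{j}<\frac32\,3^{(3j-1)/2}$. This fails for $j=6$, and by induction for all larger $j$.

For the smaller values of $N$, the first inequality bounds $j$ directly. Altogether $j\le5$ if $q=3$, and $j\le6$ if $q=4$. Now $Q$ is the $p$-part of $\binom{qj}{j}$, and the remaining values are
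\[3\cdot5,\ \ 3\cdot28,\ \ 9\cdot55,\ \ 3\cdot1001,\ \ 4\cdot7,\ \ 4\cdot55,\ \ 4\cdot455,\ \ 16\cdot969,\ \ 4\cdot33649.\]
None has the form $Q(1+Q+\dots+Q^{m-2})$.
\end{proof}

\section{Examples}\label{examples}

\begin{ex}
\emph{Some condition is needed in \textup{(C)}.} Let $n\ge5$ be a prime different from $p$, and take $f=x^n-2$ over $K=E$. Its Galois group $\F_n\rtimes\F_n^*$ is doubly transitive. The automorphism $x\mapsto\zeta_nx$ acts with distinct eigenvalues on the holomorphic forms $x^{i-1}dx/y^{q-1}$. So $\End^0(X)\ne E$.
\end{ex}

For the other two examples, let $K=\bar\Q(t)$ with $t\in\C$ transcendental. For coprime $0<k<m$ put $h(z)=z^{k-m}(z-1)^{-k}$. Away from the diagonal, the curve $h(z)=h(w)$ is irreducible and rational: it is parametrized by $z/w=s^k$, $(w-1)/(z-1)=s^{m-k}$. So the monodromy group of $h$ is doubly transitive. The critical point $(m-k)/m$ contributes a transposition, so this group is $\ST_m$.

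\begin{ex}
\emph{Primitivity does not suffice, for any $q$.} We use the action of $\ST_m$ on pairs; genus zero actions of this kind are studied in \cite{GS}. Choose $k\in\{2,3\}$ different from $p$, and $m$ prime to $k$ with $pq\mid m-k$. The quotient of the above curve by the exchange of $z$ and $w$ is a line. It maps to the line of values of $h$ by a rational function $\psi$ of degree $n=\binom m2$. One pole of $\psi$ has order $\binom k2$, and the orders of the others are divisible by $q$. In particular $p\nmid n$.

Place the first pole at $\infty$, write $\psi=A/B^q$ with coprime polynomials $A$ and $B$, and put $f=A-tB^q$. Then $\Gal(f)$ is $\ST_m$ acting on pairs, so it contains the primitive simple group $\AL_m$.

Let $Y$ be the normalized fiber product of the Galois closure of $h$ and the covering $y^q=u-t$ of the $u$-line. Then $C_{f,q}=Y/(\ST_2\times\ST_{m-2})$. The permutation representation of $\ST_m$ on points embeds in that on pairs. So the Hodge structure $\HH_1(Y/\ST_{m-1},\Q)$ embeds in $\HH_1(C_{f,q},\Q)$, compatibly with $\zeta_q$. The curve $Y/\ST_{m-1}$ is $y^q=h(z)-t$, which has $m+1$ branch points. Hence $V$ has a Hodge substructure of $E$-dimension $m-1<d$, and $X$ is not simple.
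\end{ex}

\begin{ex}
\emph{The exponent must be a prime power.} This construction imitates Zariski's sextics $A^2-B^3=0$. Let $N=ab$ with coprime $a,b>1$, and let $n>b$ be a multiple of $a$ prime to $b$. Put $f=x^n-t(x-1)^b$. The substitution $x=1/z$ leads to the function $h$ with $(m,k)=(n,b)$, so $\Gal(f)=\ST_n$. The map
\[(x,y)\mapsto(u,v)=\big(x^{n/a}/y^b,\ (x-1)/y^a\big)\]
sends the curve $y^N=f(x)$ onto the curve $u^a-tv^b=1$, and it is equivariant for $\mu_N\cong\mu_a\times\mu_b$. Each faithful character of $\mu_N$ occurs $n-1$ times in the first homology of the former curve, and once in that of the latter. So the new part of the jacobian of $y^N=f(x)$ is not simple.
\end{ex}

\end{document}
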